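\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\diam}{diam}

\title{Constant-Round Construction of Near-Optimal Tours\\ in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the traveling salesman problem in the fully scalable massively parallel computation model, where each machine has $O(n^\sigma)$ words of memory for an arbitrarily small constant $\sigma>0$. For $n$ points in a metric of constant doubling dimension $d$ and any constant $\eps>0$, we give a deterministic algorithm that outputs a $(1+\eps)$-approximate tour in $O(d/\sigma^2)$ rounds. It uses $O(n)$ total memory and $n^{1+O(\sigma)}$ total work, sees the points only through their distances, and needs no bound on the aspect ratio. The number of rounds does not depend on $\eps$. To our knowledge, the best ratio previously obtained for these metrics in a constant number of rounds was $2+\eps$, with randomization.
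\end{abstract}

\section{Introduction}

The subject of this paper is the computation of short tours through point sets that are too large for one machine. Let $P$ be a metric space with $n$ points, and let $|uv|$ be the distance between $u$ and $v$. The weight $\omega(G)$ of a multigraph $G$ on $P$ is the total length of its edges, and $\MST(X)$ is the weight of a minimum spanning tree of $X\subseteq P$. A \emph{tour} is a cyclic order of $P$. The traveling salesman problem (TSP) asks for a shortest tour, whose length we denote by $\OPT$. The space has \emph{doubling dimension} at most $d$ if every closed ball $B(x,r)$ can be covered by $2^d$ balls of radius $r/2$. Subsets of normed spaces of fixed dimension are the basic examples.

In the \emph{massively parallel computation} (MPC) model \cite{KSV,GSZ,ANOY}, the input is spread over machines with $O(n^\sigma)$ words of memory each. In one round every machine computes locally and then sends and receives $O(n^\sigma)$ words. An algorithm is \emph{fully scalable} if it works for every constant $\sigma\in(0,1)$. Its \emph{work} is the sum of all local running times. As in \cite{OS}, a point occupies $O(1)$ words, and a machine that holds two points can compute their distance. Distances, and numbers computed from them, take one word and are handled at unit cost. A tour is output by labeling every point with its position.

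Sequential approximation schemes are well understood. Arora \cite{Arora} and Mitchell \cite{Mitchell} gave the first ones for Euclidean inputs, and Rao and Smith \cite{RS} reached time $O(n\log n)$ by confining the tour to a spanner of low weight. For doubling metrics, Talwar \cite{Talwar} obtained quasi-polynomial time, and Bartal, Gottlieb and Krauthgamer \cite{BGK} obtained polynomial time. Gottlieb \cite{Gottlieb} showed that these metrics have spanners of weight $O(\MST(P))$ and, using \cite{BG}, reduced the time to $O(n\log^2 n)$ for fixed $d$ and $\eps$. Some bound on the dimension is needed, since the Euclidean problem is APX-hard in dimension $O(\log n)$ \cite{Trevisan}.

In the MPC model, tours have been obtained by doubling spanning trees. Andoni, Nikolov, Onak and Yaroslavtsev \cite{ANOY} gave a randomized constant-round algorithm for a $(1+\eps)$-approximate minimum spanning tree in doubling metrics. This estimates $\OPT$ within $2+\eps$. Jayaram, Mirrokni, Narayanan and Zhong \cite{JMNZ} computed $O(1)$-approximate trees and tours in high-dimensional Euclidean space in $\widetilde O(\log\log n)$ rounds. Azarmehr et al.\ \cite{ABJ} computed $(1+\eps)$-approximate trees in general metrics in $O(\log\log n)$ rounds. Oh and Shin \cite{OS} recently brought both round bounds down to a constant. Their randomized algorithms find a $(2+\eps)$-approximate tour in any metric with $\widetilde O(n^2)$ total memory. In doubling dimension $d=O(\sigma\log n)$ they find an $O(1/\sigma)$-approximate tour in $O(d/\sigma^4)$ rounds with $2^{O(d)}\widetilde O(n^{1+\sigma})$ total memory.

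For constant $d$ this leaves a gap between the sequential ratio $1+\eps$ and the constant-round ratio $2+\eps$. For points with Euclidean coordinates, Arora's randomized dynamic program has tables of polylogarithmic size and is a natural fit for the framework of \cite{ANOY}. The real difficulty is in doubling metrics. There Talwar's tables do not fit on a machine, and the faster schemes remove dense regions one scale after another, each removal affecting the later ones. Well-separated pair decompositions can be built in constant rounds \cite{OSw}, but the spanners they define can weigh a logarithmic factor more than a tour.

\paragraph{Our Results:}
We close this gap. For all constants $d$, $\eps$ and $\sigma$, we compute a tour of length at most $(1+\eps)\OPT$ deterministically in $O(d/\sigma^2)$ rounds, with $O(n)$ total memory and $n^{1+O(\sigma)}$ work (Theorem~\ref{thm:main}). The constants in the round bound and in the exponent are absolute.

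The first part of the paper builds a graph $G$ with a set $F$ of \emph{free} edges, where $\omega(F)\le\eps\,\OPT$. When free edges are given cost zero, $G$ stretches distances by at most $1+2\eps$. The construction has three ingredients.
\begin{compactenum}
\item Following \cite{ANOY}, we use a hierarchy of cells whose radii drop by a factor $n^{\Omega(1)}$ from one level to the next. It has constant depth, so each level may spend weight $O(\OPT)$ on light spanners without regard to the other levels.
\item We group the cells of each level into \emph{clusters} of constant size. A cell that is close to another cluster is spanned by free edges. Everything inside a cluster then meets the rest of $G$ in a constant number of vertices, which act like the portals of \cite{Arora,Talwar}.
\item The graph that joins the children of one cluster fits on a machine. That machine adds free edges whose contraction leaves bounded treewidth, as Klein \cite{Klein} does for planar graphs. It finds them by peeling off smallest dense balls, an idea from \cite{BGK,BG,Gottlieb}. We prove the deterministic version that we need. The peeling is sequential, but no cluster needs the outcome of another.
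\end{compactenum}
The second part finds a cheapest closed spanning walk of $G$ exactly, by passing tables of constant size between clusters, and puts the points in the order of this walk.

Section~\ref{sec:method} describes the construction of $G$, and Section~\ref{sec:prop} proves its properties. Section~\ref{sec:tour} presents and analyzes the algorithm for the tour. Section~\ref{sec:concl} concludes.

\section{Spanner with Free Edges Using a Shallow Cell-tree}\label{sec:method}

Fix an integer $d\ge1$, $\eps\in(0,1/2]$ and $\sigma\in(0,1)$. A \emph{constant} may depend on these three numbers. So may the factor hidden in $O(\cdot)$, except in round bounds and exponents. We assume that $n\ge1/\eps$ and that $n$ exceeds a suitable constant, since otherwise one machine solves the problem. Put
\[
s=\lceil n^{\sigma/2}\rceil,\qquad S=\lceil n^{\sigma/(2d)}\rceil,\qquad L=\lceil 4d/\sigma\rceil .
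\]
Then $S\ge2$, $S^d=O(s)$ and $S^L\ge n^2$. Table~\ref{tab} lists the notation introduced below.

\begin{table}[ht]
\centering
\caption{Main notation.}\label{tab}
\begin{tabular}{l|l}
\hline
$\rho_\ell$, $N_\ell$ & radius bound and set of centers of the cells of level $\ell$\\
$V$, $T$ & the set $N_L$, and the backbone tree that spans it\\
$K$ & a cluster: at most $m$ centers of one level\\
$V(K)$, $X(K)$ & points of $V$ in the cells of $K$; centers of the children of these cells\\
$G(K)$, $F(K)$ & the local graph on $X(K)$ and its free edges\\
\hline
\end{tabular}
\end{table}

\subsection{Packing, Spanners and Sweeps}

A set is \emph{$r$-separated} if its pairwise distances exceed $r$. Repeated halving gives the \emph{packing bound}: an $r$-separated subset of a ball of radius $R\ge r$ has at most $(4R/r)^d$ points. Every point of a set is within distance $r$ of any maximal $r$-separated subset of it.

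A \emph{$t$-spanner} of $X\subseteq P$ is a graph on $X$ in which all $u,v$ are joined by a path of length at most $t|uv|$. Subsets of $P$ have doubling dimension at most $2d$, so the following result applies to all of them.

\begin{theorem}[\cite{Smid,FS,BLW}]\label{thm:greedy}
For every $X\subseteq P$, the greedy $(1+\eps)$-spanner of $X$ has $O(|X|)$ edges and weight $O(\MST(X))$, with constants depending only on $d$ and $\eps$.
\end{theorem}

The greedy spanner is computable in polynomial time and $O(|X|^2)$ space.

Sorting and prefix computations on $O(n)$ records take $O(1/\sigma)$ rounds, deterministically and with $O(n)$ total memory \cite{Goodrich,GSZ}. Suppose that the records form groups of $O(s)$ words. By sorting we can bring each group to one machine. A machine can then treat its groups in turn, running on a group of size $k$ any procedure with time $O(k^{O(1)})$, space $O(k^2)$ and output size $O(k)$. We call such a procedure \emph{local}. A \emph{sweep} applies local procedures level by level, upward or downward, in a tree of depth $L$. It takes $O(L/\sigma)=O(d/\sigma^2)$ rounds and $n^{1+O(\sigma)}$ work.

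\subsection{Cell-tree Partition of the Points}

Fix $v_0\in P$, and let $\rho_0=\max_v|v_0v|$ and $\rho_\ell=\rho_0S^{-\ell}$. Note that $\OPT\ge2\rho_0$.

\begin{definition}[Cell-tree]
The only cell of level $0$ is $P$, with center $v_0$. A cell $C$ of level $\ell<L$ is divided as follows. Take a $(\rho_{\ell+1}/2)$-separated set $Y\subseteq C$ that contains the center of $C$, such that every point of $C$ is within distance $\rho_{\ell+1}$ of $Y$. Assign each point of $C$ to a nearest point of $Y$. The points assigned to $y$ form a child of $C$ with center $y$.
\end{definition}

A cell of level $\ell$ lies within distance $\rho_\ell$ of its center, and it has at most $(8S)^d=O(s)$ children. Let $N_\ell$ be the set of centers of level $\ell$. Then $N_0\subseteq\dots\subseteq N_L$, and we write $V=N_L$.

\begin{lemma}\label{lem:cells}
A cell-tree can be built in $O(d/\sigma^2)$ rounds, with $O(n)$ total memory and $n^{1+O(\sigma)}$ work.
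\end{lemma}
\begin{proof}
We divide all cells of level $\ell$ in $O(1/\sigma)$ rounds. Write $\rho=\rho_{\ell+1}$ and sort the points by cell. A cell that lies on one machine is divided there. Each machine meets at most two other cells. For such a cell $C$, arrange its machines in a tree of fan-in $s$ with $h=O(1/\sigma)$ layers, in which a machine hosts at most one node per layer. A leaf starts with its own points of $C$, and an inner node starts with the points sent by its children. Each node keeps a maximal $(\rho/2h)$-separated subset and sends it up. These subsets have at most $(8hS)^d=O(s)$ points, so a machine receives $O(s^2)=O(n^\sigma)$ words.

Every point of $C$ is within distance $\rho/2$ of the set kept at the root. The root adds the center of $C$ and takes for $Y$ a maximal $(\rho/2)$-separated subset containing it. It sends $Y$ down the tree, and each machine assigns its own points.
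\end{proof}

Centers with different parents may be very close. The constant depth limits this effect.

\begin{lemma}\label{lem:mult}
There is a constant $\kappa$ such that, for all $\ell\le L$ and $t\ge1$, every ball of radius $t\rho_\ell$ contains at most $\kappa t^d$ points of $N_\ell$.
\end{lemma}
\begin{proof}
If a center of level $\ell+1$ lies in $B(u,2\rho_{\ell+1})$, the center of its parent lies in $B(u,2\rho_\ell)$. By the packing bound, each parent has at most $16^d$ such children. By induction, a ball of radius $2\rho_\ell$ contains at most $16^{d\ell}$ points of $N_\ell$. A ball of radius $t\rho_\ell$ is covered by $(4t)^d$ balls of radius $\rho_\ell$, so $\kappa=4^d16^{dL}$ suffices.
\end{proof}

\begin{lemma}\label{lem:charge}
For each $\ell$ we have $|N_\ell|\rho_\ell=O(\OPT)$. If $A_x$ is any subset of the level-$\ell$ cell of $x$, then $\sum_{x\in N_\ell}\MST(A_x)=O(\OPT)$.
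\end{lemma}
\begin{proof}
View an optimal tour as a directed circle of length $\OPT$. Suppose that each $x\in N_\ell$ owns some pairwise disjoint half-open arcs, each of length at most $2\rho_\ell$ and starting at a point of its cell. If an arc of $x$ covers a position on the circle, then the last input point at or before that position is within distance $3\rho_\ell$ of $x$. By Lemma~\ref{lem:mult}, each position is covered at most $3^d\kappa$ times. So the arcs have total length at most $3^d\kappa\,\OPT$.

For the first claim, give $x$ the arc of length $\rho_\ell$ that starts at $x$. For the second, whenever $b$ follows $a$ in the cyclic order induced on $A_x$, give $x$ the arc of length $|ab|$ that starts at $a$. These arcs are disjoint by the triangle inequality, and their total length is at least $\MST(A_x)$.
\end{proof}

For each cell of level less than $L$, fix a minimum spanning tree on the centers of its children. Its edges are the \emph{backbone edges} of the cell. For $x\in N_\ell$, let $T_\ell(x)$ consist of the backbone edges of the level-$\ell$ cell of $x$ and of all its descendants. This is a spanning tree of the points of $V$ in that cell. Put $T=T_0(v_0)$. Lemma~\ref{lem:charge}, applied to each level, gives
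\begin{equation}\label{eq:T}
\omega(T)=O(\OPT).
\end{equation}

\subsection{Clusters and Marked Cells}

The \emph{clusters} of level $\ell$ will partition $N_\ell$. They form a \emph{cluster-tree} with root $\{v_0\}$. For a cluster $K$ of level $\ell$, the \emph{cells of $K$} are the level-$\ell$ cells centered in $K$, and $V(K)$ is the set of points of $V$ in these cells. If $\ell<L$, put $X(K)=V(K)\cap N_{\ell+1}$, so that $K\subseteq X(K)$. The children of $K$ will partition $X(K)$.

Let $\lambda=2+7/\eps$. The \emph{near graph} $\Gamma(K)$ joins two points of $X(K)$ if their distance is at most $\lambda\rho_{\ell+1}$. Its closed neighborhoods have at most $\Delta=\kappa\lambda^d$ points. The \emph{price} of $x\in X(K)$ is
\[
\phi(x)=\omega(T_{\ell+1}(x))+\sum_{xy\in\Gamma(K)}|xy|,
\]
and the price of a set is the sum of the prices of its points. Given a partition of $X(K)$, an edge of $\Gamma(K)$ between different parts is a \emph{crossing edge}. Its two ends, and their cells of level $\ell+1$, are \emph{marked}.

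\begin{lemma}\label{lem:part}
For every constant $\delta_1\in(0,1)$ there is a constant $m$, independent of $K$, with the following property. In polynomial time and quadratic space, $X(K)$ can be partitioned into sets of at most $m$ points, each connected in $\Gamma(K)$, so that the marked points have price at most $\delta_1\phi(X(K))$.
\end{lemma}
\begin{proof}
We use ball growing \cite{Awerbuch}. Let $a(x)$ be the price of the closed neighborhood of $x$ in $\Gamma(K)$. Then $a(X(K))\le\Delta\,\phi(X(K))$. Put $\gamma=\delta_1/\Delta$.

While points remain, take a remaining point $x$ with largest $a(x)$. Let $B_j$ be the set of points within $j$ hops of $x$ in the remaining graph. Take the least $j\ge0$ with $a(B_{j+1})\le(1+\gamma)a(B_j)$, make $B_{j+1}$ a part, and delete it. If $j>0$, then $a(x)>0$, and Lemma~\ref{lem:mult} gives
\[
(1+\gamma)^ja(x)\le a(B_j)\le\kappa(j\lambda)^da(x).
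\]
So $j$ is at most a constant $j_0$, and we may take $m=\lceil\kappa((j_0+1)\lambda)^d\rceil$.

The shells $B_{j+1}\setminus B_j$ have total $a$-value at most $\gamma\,a(X(K))\le\delta_1\phi(X(K))$. The end of a crossing edge that is deleted first lies in a shell. Hence every marked point is in the closed neighborhood of a shell point, and the bound follows.
\end{proof}

The parts given by Lemma~\ref{lem:part} are the children of $K$. Thus every cluster has at most $m$ points, and $|X(K)|\le m(8S)^d=O(s)$.

\subsection{Contracting Dense Balls}

We next describe the procedure that each cluster runs on its own machine. Its input is a graph $H$ on a set $X\subseteq P$ and a constant $\delta\in(0,1)$. Its output is a forest $F_0$ on $X$, whose edges need not belong to $H$. We write $H/F_0$ for the graph obtained from $H$ by identifying the points in each component of $F_0$. Set
\[
\beta=\delta/4,\qquad b=\lceil(64/\beta)^d\rceil,\qquad \Lambda=32^d,\qquad \eta=\delta/(8\Lambda),
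\]
and fix an integer $q>6$ so large that
\begin{equation}\label{eq:q}
\delta q/8+b+4(8/\eta)^d\le\delta(q-6)/4 .
\end{equation}

Order $X$ farthest-first \cite{Gonzalez}: the first point is arbitrary, and each later point $x$ maximizes its distance $g(x)$ to the earlier points. The first point has $g=\infty$. For $r>0$, the set $X_r=\{x:g(x)>r\}$ is $r$-separated, and every point of $X$ is within distance $r$ of it.

The procedure maintains a family of disjoint subsets of $X$, called \emph{classes}, and a multiset of \emph{active edges} whose ends lie in classes. The \emph{active graph} has one node for each class and one edge for each active edge. All balls in this procedure and in its analysis are centered in $X$.

\begin{definition}[Dense ball, border class]
The \emph{load} of a ball of radius $r>0$ is
\[
\mu(x,r)=\sum_{\substack{uv\text{ active}\\ u,v\in B(x,r)}}|uv|\;+\sum_{\substack{Y\text{ a class}\\ Y\cap B(x,r)\ne\emptyset}}\min(\diam Y,\,r).
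\]
The ball is \emph{dense} if $\mu(x,r)\ge qr$. A class is a \emph{border class} of a ball $B$ if it meets $B$ and either has a point outside $B$ or is joined by an active edge to a point outside $B$.
\end{definition}

Deleting the border classes of $B$ from the active graph separates the classes contained in $B$ from those disjoint from $B$.

\begin{algorithm}[ht]
\caption{Contracting a graph $H$ with parameter $\delta$}\label{alg:contract}
\begin{algorithmic}[1]
\STATE Start with $F_0=\emptyset$. For each edge $uv$ of $H$, let $u',v'$ be points of $X_{\beta|uv|}$ nearest to $u,v$. Make $u'v'$ active, and add $uu'$ and $vv'$ to $F_0$, omitting loops.
\STATE Let the classes be the components of $(X,F_0)$, including single points.
\WHILE{there is a dense ball}
\STATE Take a dense ball $B(x,r)$ of least radius. Choose $R\in[r,2r]$ so that $B=B(x,R)$ has the fewest border classes.
\STATE Pick a point in $B$ from each border class, and add a minimum spanning tree of these points to $F_0$. Merge the border classes, if there are any, into one class $Y^*$.
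\STATE Retire all other classes that meet $B$, and all active edges with both ends in $B$. They no longer count as classes or active edges.
\ENDWHILE
\STATE Return a spanning forest of $(X,F_0)$.
\end{algorithmic}
\end{algorithm}

\subsection{Method for the Spanner}

Algorithm~\ref{alg:graph} combines these steps. The constants $\delta_1$ and $\delta_2$ are fixed in Section~\ref{sec:weight}.

\begin{algorithm}[ht]
\caption{Constructing the graph $G$ and its free edges $F$}\label{alg:graph}
\begin{algorithmic}[1]
\STATE Build a cell-tree. In an upward sweep, find the backbone edges and all weights $\omega(T_\ell(x))$.
\STATE In a downward sweep, build the cluster-tree by Lemma~\ref{lem:part} with parameter $\delta_1$. Tell each cell whether it or one of its ancestors is marked.
\FORALL{clusters $K$ of level less than $L$, in parallel}
\STATE Let $H(K)$ be the graph on $X(K)$ formed by the greedy $(1+\eps)$-spanner of $X(K)$, the near graph $\Gamma(K)$, a clique on each child of $K$, and the backbone edges of the cells of $K$.
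\STATE Run Algorithm~\ref{alg:contract} on $H(K)$ with parameter $\delta_2$, obtaining $F_0(K)$. Put $G(K)=H(K)\cup F_0(K)$.
\STATE Let $F(K)$ consist of $F_0(K)$, the crossing edges of $\Gamma(K)$, and the backbone edges of those cells of $K$ that are marked or have a marked ancestor.
\ENDFOR
\STATE Let $G=\bigcup_KG(K)$ and $F=\bigcup_KF(K)$, keeping the edges of different clusters distinct.
\end{algorithmic}
\end{algorithm}

The result $G$ is a multigraph on $V$. The \emph{cost} of an edge is zero if it belongs to $F$, and is its length otherwise. We write $c(u,v)$ for the least cost of a path from $u$ to $v$ in $G$.

\section{Properties: Low-Treewidth, Low-Weight, and Spanner}\label{sec:prop}

\subsection{The Treewidth Property}

We first analyze Algorithm~\ref{alg:contract}. Put
\[
z=\Lambda q+b,\qquad \nu=(\Lambda+1)(z+1),\qquad \tau=\nu+z .
\]
By the packing bound, the points of $X$ in a ball of radius $2r$ can be covered by $\Lambda$ balls of radius $r/4$. The next two lemmas hold whenever the loop condition is tested.

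\begin{lemma}\label{lem:cut}
If no ball of radius $r/2$ is dense, then for every $x\in X$ there is $R\in[r,2r]$ such that $B(x,R)$ has at most $z$ border classes.
\end{lemma}
\begin{proof}
Call an active edge \emph{long} if its length exceeds $r/4$, and \emph{short} otherwise. An active edge $u'v'$ that came from $uv$ has length at most $(1+2\beta)|uv|\le2|uv|$. So the ends of long edges lie in $X_{\beta r/8}$, and at most $b$ such points lie in $B(x,2r)$. Classes are disjoint, so long edges account for at most $b$ border classes.

Every other border class is split by $B(x,R)$ or contains the inner end of a short edge leaving it. Choose $R$ uniformly from $[r,2r]$. A class $Y$ is split with probability at most
\[
\min(\diam Y,r)/r\le(2/r)\min(\diam Y,r/2),
\]
and an edge $uv$ leaves the ball with probability at most $|uv|/r$. Cover $X\cap B(x,2r)$ by at most $\Lambda$ balls $B(y,r/4)$. A class that can be split meets one of the balls $B(y,r/2)$. A short edge that can leave has both ends in one of them. The expected number of split classes and leaving short edges is therefore at most $(2/r)\sum_y\mu(y,r/2)\le\Lambda q$.
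\end{proof}

\begin{lemma}\label{lem:tw}
If no ball of radius less than $r$ is dense, then for every $x\in X$ the classes meeting $B(x,2r)$ induce a subgraph $I$ of the active graph with treewidth less than $\tau$.
\end{lemma}
\begin{proof}
Place each node of $I$ at a point of its class in $B(x,2r)$. These points are distinct. Let $W$ be any set of $\nu$ nodes of $I$. We claim that there is a set $Z$ of at most $z$ nodes such that each component of $I-Z$ contains at most $\nu-z-1$ nodes of $W$.

We use the familiar smallest-ball argument (compare \cite{HM}). Let $B(y,r')$ be a smallest ball in which at least $z+1$ nodes of $W$ are placed. Then $r'>0$. Also $r'\le r/4$, because $\Lambda$ balls of radius $r/4$ cover all the places. Lemma~\ref{lem:cut} gives $R\in[r',2r']$ such that $B(y,R)$ has at most $z$ border classes. Let $Z$ consist of those that are nodes of $I$. Each component of $I-Z$ lies entirely inside or entirely outside $B(y,R)$. At most $\nu-z-1$ nodes of $W$ are placed outside. The inside is covered by $\Lambda$ balls of radius $r'/4$, so by minimality it holds at most $\Lambda z\le\nu-z-1$ nodes of $W$. This proves the claim.

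The rest is the recursion of Robertson and Seymour \cite{RSey}. Let $U$ be a set of nodes whose set $\partial U$ of outside neighbors in $I$ has size less than $\nu$. By induction on $|U|$, we give $I[U\cup\partial U]$ a tree decomposition with bags of size at most $\tau$ and with $\partial U$ in the root bag. If $|U\cup\partial U|\le\nu$, one bag suffices. Otherwise extend $\partial U$ by nodes of $U$ to a set $W$ of size $\nu$, take $Z$ from the claim, and use $W\cup(Z\cap U)$ as the root bag. Each component $U'$ of $I[U\setminus(W\cup Z)]$ is smaller than $U$. Its neighbors lie in the root bag, and there are at most $z+(\nu-z-1)<\nu$ of them. Attach the decompositions of these components to the root. Taking for $U$ all the nodes of $I$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:contract}
Algorithm~\ref{alg:contract} runs in time polynomial in $|X|$ and in space $O(|X|^2)$. Its output satisfies $\omega(F_0)\le\delta\,\omega(H)$, and $H/F_0$ has treewidth at most $\tau$.
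\end{theorem}
\begin{proof}
A ball containing only one point of $X$ has load at most its radius, so it is not dense. Shrinking a ball without losing a point of $X$ does not decrease the ratio of load to radius. Hence, if a dense ball exists, one of least radius exists, and its radius is a distance between points of $X$. For $R$ it suffices to try $r$ and the distances from $x$ that lie in $[r,2r]$. Each iteration thus takes polynomial time, and Lemmas~\ref{lem:cut} and~\ref{lem:tw} apply to its radius $r$.

\emph{Weight.} Line 1 adds weight at most $2\beta\,\omega(H)=\delta\,\omega(H)/2$. Let $\Phi$ be the total length of the active edges plus the sum of the diameters of the classes. Initially $\Phi\le(1+4\beta)\omega(H)\le2\omega(H)$.

Consider one iteration. Let $D_1\ge D_2\ge\cdots$ be the diameters of the classes that meet $B$, padded with zeros. Then $\diam Y^*\le D_1+D_2+4r$. So $\Phi$ drops by at least the length of the retired edges plus $\sum_{i\ge3}D_i-4r$. The two largest classes contribute at most $2r$ to $\mu(x,r)$. The drop is therefore at least $\mu(x,r)-6r\ge(q-6)r$.

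At most $z$ points are picked in line 5. They can be connected by a path through a maximal $\eta r$-separated subset, together with one edge of length at most $\eta r$ for each other point. By \eqref{eq:q}, the added weight is at most
\[
4r(8/\eta)^d+z\eta r\le\bigl(4(8/\eta)^d+\delta q/8+b\bigr)r\le\delta(q-6)r/4 .
\]
This is at most $\delta/4$ times the drop in $\Phi$, so the loop adds at most $\delta\,\omega(H)/2$ in total. Since $\Phi$ drops, every iteration reduces the number of classes plus active edges. There are thus $O(|X|^2)$ iterations.

\emph{Treewidth.} After line 1, the edges $uv$ and $u'v'$ join the same components of $F_0$, so we may argue with the edges $u'v'$. At all times the components of $F_0$ are the classes and the retired classes. A retired class is not a border class, so all its active edges retire with it.

The \emph{piece} of an iteration consists of its retired classes, its retired edges and the node $Y^*$, if present. Without $Y^*$ it is a subgraph of the graph $I$ in Lemma~\ref{lem:tw}, so the piece has treewidth at most $\tau$. The final active graph has treewidth less than $\tau$, by the same lemma with $r$ large. Later iterations never touch a retired class. Hence in $H/F_0$ a piece shares at most one node, the one containing $Y^*$, with the later pieces and the final active graph. Gluing graphs at single nodes does not increase the maximum treewidth.
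\end{proof}

From now on $\tau$ is the constant that belongs to $\delta_2$. The graph $G(K)/F(K)$ arises from $H(K)/F_0(K)$ by contracting further edges, so its treewidth is at most $\tau$.

\subsection{The Weight Property}\label{sec:weight}

\begin{theorem}\label{thm:weight}
The constants $\delta_1,\delta_2$ can be chosen so that $\omega(F)\le\eps\,\OPT$. Moreover $\omega(G)=O(\OPT)$, and each $G(K)$ has $O(|X(K)|)$ edges.
\end{theorem}
\begin{proof}
The sets $X(K)$ for the clusters of level $\ell$ partition $N_{\ell+1}$. Their total price is at most $\omega(T)+\Delta\lambda\rho_{\ell+1}|N_{\ell+1}|$. By \eqref{eq:T} and Lemma~\ref{lem:charge}, the total over all levels is at most $c_1\OPT$, for a constant $c_1\ge1$ that does not depend on $\delta_1$ or $\delta_2$. Every crossing edge is counted in the price of a marked point, and so is every backbone edge at or below a marked cell. With $\delta_1=\eps/(2c_1)$, these edges weigh at most $\eps\,\OPT/2$. This choice fixes $m$.

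Next we bound $\sum_K\omega(H(K))$. The backbone edges contribute $\omega(T)$. A point of $N_{\ell+1}$ has at most $\Delta+m$ near edges and clique edges in the graphs of level $\ell$. Each has length at most $m\lambda\rho_{\ell+1}$, because clusters are connected in the near graph. By Lemma~\ref{lem:charge} these edges contribute $O(\OPT)$.

For the same reason, a cluster $K$ of level $\ell$ has $\MST(K)\le|K|\lambda\rho_\ell$. A spanning tree of $K$ and the backbone edges of the cells of $K$ together connect $X(K)$. Hence
\[
\sum_K\MST(X(K))\le\omega(T)+\sum_{\ell<L}\lambda\rho_\ell|N_\ell|=O(\OPT),
\]
and by Theorem~\ref{thm:greedy} the greedy spanners contribute $O(\OPT)$.

Thus $\sum_K\omega(H(K))\le c_2\OPT$, for a constant $c_2\ge1$ that does not depend on $\delta_2$. With $\delta_2=\eps/(2c_2)$, Theorem~\ref{thm:contract} bounds the total weight of the forests $F_0(K)$ by $\eps\,\OPT/2$. Finally, $G(K)$ is the union of a greedy spanner, two graphs of bounded degree and two forests, so it has $O(|X(K)|)$ edges.
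\end{proof}

\subsection{The Spanner Property}

\begin{theorem}\label{thm:stretch}
For all $u,v\in V$ we have $c(u,v)\le(1+2\eps)|uv|$.
\end{theorem}
\begin{proof}
Let $K$ be the deepest cluster with $u,v\in V(K)$. We use downward induction on its level $\ell$. If $\ell=L$, then $V(K)=K$, and $K$ is a clique in the graph of its parent.

Suppose that $\ell<L$ and write $\rho=\rho_{\ell+1}$. Let $x,y\in X(K)$ be the centers of the level-$(\ell+1)$ cells containing $u$ and $v$. They belong to different children of $K$.

\textbf{Case 1:} $|xy|\le\lambda\rho$. Then $xy$ is a crossing edge, and both cells are marked. The edge $xy$ and the trees $T_{\ell+1}(x)$ and $T_{\ell+1}(y)$ are free, so $c(u,v)=0$.

\textbf{Case 2:} $|xy|>\lambda\rho$. Then $|uv|>(\lambda-2)\rho=7\rho/\eps$. The points $u$ and $x$ lie in $V(K')$ for a child $K'$ of $K$, so by induction $c(u,x)\le(1+2\eps)\rho\le2\rho$. Likewise $c(y,v)\le2\rho$. Using the greedy spanner of $X(K)$ between $x$ and $y$, we get
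\[
c(u,v)\le4\rho+(1+\eps)(|uv|+2\rho)\le(1+\eps)|uv|+7\rho\le(1+2\eps)|uv|.\qedhere
\]
\end{proof}

\section{$(1+\eps)$-Tour Using the Cluster-tree}\label{sec:tour}

We now find a cheapest connected Eulerian multigraph on $V$ that uses all free edges, and then traverse it. The traversal needs care, because even listing the vertices of a cycle in order is believed to take $\Omega(\log n)$ rounds. As is done for trees in \cite{JMNZ,OS}, we avoid this obstacle by using the hierarchy that produced the graph.

\subsection{The Method}

\begin{definition}[Signature]
For a cluster $K$, a \emph{$K$-graph} is a multigraph, possibly with loops, whose vertex set contains $K$ and is contained in $V(K)$. It is \emph{closed} if every vertex outside $K$ has even degree and every component meets $K$. The \emph{signature} of a closed $K$-graph is the pair $(O,\pi)$, where $O\subseteq K$ is the set of vertices of odd degree and $\pi$ is the partition of $K$ induced by the components.
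\end{definition}

A cluster has at most $2^mm^m$ signatures. Consider the edges of the graphs $G(K')$, where $K'$ ranges over $K$ and its descendants. An \emph{admissible} $K$-graph has vertex set $V(K)$ and uses only these edges, taking each free edge once or twice and each other edge at most twice. Let $f_K(O,\pi)$ be the least cost of a closed admissible $K$-graph with signature $(O,\pi)$, or $\infty$ if there is none.

A cluster of level $L$ has no edges. Its table is $0$ when $O=\emptyset$ and $\pi$ consists of singletons, and is $\infty$ otherwise. At the root $\{v_0\}$, a closed graph is connected, and all its degrees are even since the number of odd vertices is even.

\begin{algorithm}[ht]
\caption{Constructing a near-optimal tour}\label{alg:tour}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:graph}.
\STATE In an upward sweep, compute all tables $f_K$ (Lemma~\ref{lem:dp}).
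\STATE In a downward sweep, fix a cheapest closed admissible graph $Q$ for the root. Each cluster $K$ receives a signature, selects a multiset $Q(K)$ of edges of $G(K)$, and sends a signature to each child.
\STATE In an upward sweep, let $R_K$ be the union of $Q(K)$ and the summaries of the children of $K$. Split $R_K$ into at most $4m$ trails (Lemma~\ref{lem:trails}). The \emph{summary} of $K$ has one edge for each trail, labeled with the number of edges of $Q$ that it represents.
\STATE At the root, take an Euler circuit of $R_K$. In a downward sweep, give each edge of a summary, and finally each edge of $Q$, its direction and starting position.
\STATE Order $V$ by first visit. Put the other points of each level-$L$ cell directly after its center.
\end{algorithmic}
\end{algorithm}

\subsection{Properties: Optimality, Ordering, and Round Complexity}

\begin{lemma}\label{lem:compose}
Let $K$ have children $K_1,\dots,K_p$. Let $Q_0$ be a multigraph on $X(K)$, and let $Q_i$ be a $K_i$-graph for $i\ge1$. Their union is a closed $K$-graph with signature $(O,\pi)$ if and only if each $Q_i$ with $i\ge1$ is closed, with signature $(O_i,\pi_i)$ say, and the following hold.
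\begin{compactenum}[(a)]
\item For all $i$ and $x\in K_i$, we have $\deg_{Q_0}(x)+[x\in O_i]\equiv[x\in O]\pmod 2$.
\item Start from the partition $\pi_1\cup\dots\cup\pi_p$ of $X(K)$ and merge parts joined by edges of $Q_0$. Then every resulting part meets $K$, and the induced partition of $K$ is $\pi$.
\end{compactenum}
\end{lemma}
\begin{proof}
The sets $V(K_i)$ are disjoint, $V(K_i)\cap X(K)=K_i$, and $K\subseteq X(K)$. So a vertex of $Q_i$ outside $K_i$ is outside $K$ and has all its edges in $Q_i$. A component of $Q_i$ that misses $K_i$ is likewise a component of the union that misses $K$. Thus, if the union is closed, so is every $Q_i$.

When every $Q_i$ is closed, only vertices of $X(K)$ can be odd in the union, and the left side of (a) gives their parity. Every component of the union meets $X(K)$, and it does so in one of the parts formed in (b). The lemma follows.
\end{proof}

\begin{lemma}\label{lem:dp}
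A local procedure computes $f_K$ from $G(K)$, $F(K)$ and the tables of the children of $K$. For each finite entry it also finds multiplicities for the edges of $G(K)$ and signatures for the children that attain it.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compose}, we must choose $Q_0$ and the signatures $(O_i,\pi_i)$, subject to (a) and (b), so as to minimize the cost of $Q_0$ plus $\sum_if_{K_i}(O_i,\pi_i)$.

Call the components of $(X(K),F(K))$ \emph{blocks}. All free edges are used, so (b) can be read in $G(K)/F(K)$ and does not depend on their multiplicities. In a connected graph, any vertex set of even size is the set of odd vertices of some subset of a spanning tree. Using the edges of such a subset once and the other free edges twice costs nothing. Hence (a) can be met by a choice of multiplicities on $F(K)$ if and only if, for each block, the sum of the congruences (a) over that block holds. Free edges do not affect these sums.

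What remains is a problem on the blocks. Its \emph{items} are the non-free edges, each with three options, and the children, each with one option per signature. An option has a cost, flips the parity of some blocks, and connects some blocks. The blocks touched by an item form a clique of $G(K)/F(K)$, because every child is a clique of $G(K)$.

Compute a tree decomposition of $G(K)/F(K)$ of width at most $\tau$, in linear time \cite{Bodlaender}. Add to every bag the at most $m$ blocks that meet $K$. Bring the decomposition into the usual binary form, in which blocks are introduced and forgotten one at a time, with these blocks as the root bag. Every clique lies in a bag, so we can assign each item to one bag that contains its blocks.

A \emph{state} of a bag gives a parity for each of its blocks and a partition of them. Going upward, we record for each state the least cost of options, for the items assigned at or below the bag, that produce it. A new block is even and alone in its part. Applying an option or combining two subtrees adds costs, adds parities and joins partitions. A block may be forgotten only if it is even and shares its part with another block of the bag. This rule says exactly that each block missing $K$ is even and that each component reaches the root bag.

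Finally, $f_K(O,\pi)$ is the least cost of a root state that induces $\pi$ on $K$ and gives each block $Y$ the parity of $|O\cap Y|$. There are $O(|X(K)|)$ bags and items, and a constant number of states per bag. Tracing back yields the options, and then the multiplicities on $F(K)$.
\end{proof}

The next lemma compresses a closed graph to constant size without losing the ability to traverse it.

\begin{lemma}\label{lem:trails}
The edges of a closed $K$-graph $R$ can be partitioned, in polynomial time and linear space, into at most $4m$ trails with the following property. Let $R'$ have as vertices $K$ and the ends of the trails, and let it have one edge joining the ends of each trail. Then $R'$ is a closed $K$-graph with the same signature as $R$.
\end{lemma}
\begin{proof}
By Euler's theorem, a component with at least one edge and with $2j$ odd vertices splits into $\max(1,j)$ trails. Every component meets $K$ and all odd vertices lie in $K$, so this gives at most $m$ trails.

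Join two trails if they share a vertex, and take a spanning forest of the resulting graph. For each edge of this forest, cut both trails at an occurrence of a shared vertex. For each non-isolated vertex of $K$, cut one trail at an occurrence of that vertex. A cut at an end of a trail changes nothing. There are at most $3m$ cuts, so at most $4m$ trails result.

Replacing a trail by an edge preserves the parity of every degree. The parts of one original trail are connected to each other in $R'$. The cuts along the forest connect all trails from one component of $R$, and the remaining cuts attach the vertices of $K$ in that component. So the components of $R'$ correspond to those of $R$ and contain the same vertices of $K$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\ge1$, $\eps>0$ and $\sigma\in(0,1)$. There is a deterministic MPC algorithm that, given an $n$-point metric of doubling dimension at most $d$, outputs a tour of length at most $(1+\eps)\OPT$. It takes $O(d/\sigma^2)$ rounds and uses $O(n^\sigma)$ memory per machine, $O(n)$ total memory and $n^{1+O(\sigma)}$ work.
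\end{theorem}
\begin{proof}
We show that Algorithm~\ref{alg:tour} has ratio $1+5\eps$. Running it with $\min(\eps/5,1/2)$ in place of $\eps$ gives the theorem.

\emph{Weight of $Q$.} Shortcut an optimal tour to $V$, and replace each of its edges by a cheapest path in $G$. Add two copies of every free edge. While some edge has three or more copies, delete two of them. The result is connected, spans $V$ and has even degrees, so it is a closed admissible graph for the root. By Theorem~\ref{thm:stretch} its cost is at most $(1+2\eps)\OPT$. By Lemma~\ref{lem:dp}, $Q$ costs no more. Since $Q$ uses each free edge at most twice, Theorem~\ref{thm:weight} gives
\[
\omega(Q)\le(1+2\eps)\OPT+2\omega(F)\le(1+4\eps)\OPT .
\]

\emph{Ordering.} We claim that the summary of each cluster $K$ is a closed $K$-graph with the signature sent to $K$ in line 3. At level $L$ the summary is the edgeless graph on $K$, and the claim holds. If it holds for the children of $K$, then Lemma~\ref{lem:compose} shows that $R_K$ is closed and has the required signature. Lemma~\ref{lem:trails} carries this over to the summary.

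In particular, the graph $R_K$ at the root is connected and has even degrees, so it has an Euler circuit. Replace each summary edge by its trail, in the direction of traversal, and repeat down the tree. This gives a closed walk that uses every edge of $Q$ once. A cluster that knows the direction and starting position of each of its summary edges finds those of the edges of $R_K$ by adding up labels along its trails. So line 5 is one downward sweep.

Ordering $V$ by first visit shortcuts this walk. Each point of $P\setminus V$ then adds at most $2\rho_L$, and
\[
2n\rho_L\le2\rho_0/n\le\OPT/n\le\eps\,\OPT .
\]
The tour therefore has length at most $(1+5\eps)\OPT$.

\emph{Resources.} The cell-tree is built by Lemma~\ref{lem:cells}. The rest consists of an absolute constant number of sweeps, sorts and prefix computations. The data handled for a cluster $K$ are $G(K)$, $Q(K)$, $R_K$ and a message of constant size for each child. They occupy $O(|X(K)|)=O(s)$ words, and $\sum_K|X(K)|\le Ln=O(n)$. The procedures applied to them are local, by Theorems~\ref{thm:greedy} and~\ref{thm:contract} and Lemmas~\ref{lem:part}, \ref{lem:dp} and~\ref{lem:trails}. The degrees of their polynomial running times do not depend on $d$, $\eps$ or $\sigma$. The stated bounds follow.
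\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that in metrics of constant doubling dimension a $(1+\eps)$-approximate tour can be found deterministically, in a constant number of fully scalable MPC rounds and with linear total memory. The constants in the memory and work bounds grow very quickly with $d$, $1/\eps$ and $1/\sigma$, and we have not tried to optimize them. In particular, the result does not extend to the dimensions of order $\log n$ for which \cite{OS} obtains a constant ratio. We do not know whether $O(1/\sigma)$ rounds suffice independently of $d$. It would also be interesting to adapt the method to Steiner trees and perfect matchings, whose optimum can be much smaller than $\MST(P)$.

\end{document}
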